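\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\tf}{\mathfrak{t}^f}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\KRV}{\mathrm{KRV}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
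\DeclareMathOperator{\Aut}{Aut}

\title{A stabilization approach to higher genus Grothendieck-Teichm\"uller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonzalez' group $\GRT_g$ maps to the genus zero Grothendieck-Teichm\"uller group. The kernel $\mathrm{R}_g$ acts on the free Lie algebra in $2g$ generators, and this action underlies the map from $\GRT_g$ to the Kashiwara-Vergne group of genus $g$. For every $g\geq 2$, we describe $\mathrm{R}_g$ in all degrees at once: a symplectic automorphism comes from $\mathrm{R}_g$ if and only if, after adding \textit{one} handle, it normalizes the completed mapping class group of genus $g+1$. In particular, every non-trivial symplectic isotypic component of the Lie algebra of $\mathrm{R}_g$ lies in the Johnson image of genus $g+1$. As an application, we determine multiplicities in the Johnson image of a fixed genus in arbitrarily high degrees. The handle cannot be omitted in general: in genus two, the codimension of the Johnson image in the Lie algebra of $\mathrm{R}_2$ grows exponentially in odd degrees.
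\end{abstract}

\tableofcontents

\section{Introduction}

Alekseev and Torossian embedded the graded Grothendieck-Teichm\"uller group into the Kashiwara-Vergne group \cite{AT}. Both groups have versions in every genus. The group $\GRT_g$ of Gonzalez \cite{Gon} consists of automorphisms of the operad module of framed genus $g$ chord diagrams, and the groups $\KRV_g$ of \cite{AKKN} act on the graded Goldman-Turaev Lie bialgebra. In \cite{NB}, Navarro-Betancourt maps the framing-preserving part of the first group to an extension of the second, and Taniguchi \cite{Tan25} gives the corresponding construction for associators. To understand which Kashiwara-Vergne symmetries arise in this way, one needs to know the elements of $\GRT_g$.

Forgetting the module gives an exact sequence
\[
1\longrightarrow \mathrm{R}_g\longrightarrow \GRT_g\longrightarrow \GRT^f,
\]
whose last term is the framed genus zero group. In genus zero, the Lie algebra $\mathfrak{grt}_1$ is now known to be free on generators of degrees $3,5,7,\dots$ \cite{Bro,OAI,Wil}. What is specific to genus $g$ is the kernel $\mathrm{R}_g$. It acts simply transitively on the genus $g$ associators lying over a given Drinfeld associator, whenever there is one (see \cite{Tan26} for existence). The aim of this paper is to describe $\mathrm{R}_g$.

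The evident elements of $\mathrm{R}_g$ come from the mapping class group. Let $L_g$ be the free Lie algebra on $x_1,y_1,\dots,x_g,y_g$, and let $\h_g$ be the graded Lie algebra of derivations annihilating $\omega_g=\sum_i[x_i,y_i]$. Let $\m_g\subset\h_g$ be the subalgebra generated in degrees $0$ and $1$, and let $\mathrm{M}_g$ be the corresponding pro-algebraic group. By a theorem of Hain, if $g\geq3$ then $\m_g(w)$ is spanned by the image of the $w$-th Johnson homomorphism for every $w\geq1$. Thus $\mathrm{M}_g$ is the graded form of the Zariski closure of the mapping class group.

In genus one, Enriquez conjectured that the mapping class group accounts for the whole kernel \cite{Enr}. In higher genus, Felder expressed a version of the Lie algebra of $\mathrm{R}_g$ as graph cohomology \cite{Fel}. Felder, Naef and Willwacher proved that this cohomology agrees with the Johnson image in degree $w$ when $g\geq 3w\geq6$ (see \cite{FNW,NW}, and also \cite{KRW}). For a fixed genus, this covers finitely many degrees. Our main result has no restriction on the degree.

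\begin{theorem}[Theorem \ref{main_group}]\label{intro_main}
Let $g\geq2$, and let $F$ be an automorphism of the completion of $L_g$ fixing $\omega_g$. Then $F$ comes from an element of $\mathrm{R}_g$, necessarily unique, if and only if the extension of $F$ by the identity on $x_{g+1},y_{g+1}$ normalizes $\mathrm{M}_{g+1}$.
\end{theorem}

Let $\rr_g\subset\h_g$ be the graded Lie algebra of $\mathrm{R}_g$, and regard $\h_g$ as a subalgebra of $\h_G$ for $G\geq g$. Since $\mathrm{M}_{g+1}$ contains the symplectic group, normalizing it is close to belonging to it.

\begin{theorem}[Theorem \ref{main_Lie} and Corollary \ref{main_cor}]\label{intro_Lie}
For $g\geq2$,
\[
\rr_g=\h_g\cap\bigl(\m_{g+1}+\h_{g+1}^{\Sp}\bigr).
\]
Every non-trivial $\Sp_{2g}$-isotypic component of $\rr_g$ is contained in $\m_{g+1}$. In odd degrees, $\rr_g$ coincides with $\h_g\cap\m_{g+1}$. Moreover, $[\rr_g,\rr_g]\subset\m_{2g}$.
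\end{theorem}

This has a consequence for mapping class groups alone. Suppose that a derivation of $L_g$ with no invariant component lies in the Johnson image of some genus, however large. Then it already lies in the Johnson image of genus $g+1$.

Often the extra handle can be found inside the original surface. For a partition $\mu$ with $\ell(\mu)\leq g$ parts, let $V_\mu$ be the irreducible $\Sp_{2g}$-module of highest weight $\mu$.

\begin{theorem}[Theorem \ref{same_genus}]\label{intro_mult}
Let $\mu$ be a non-empty partition of $w+2-2j$, with $j\geq0$. Suppose that $g\geq3$ and $g>\ell(\mu)+j$. Then $\m_g(w)$ and $\rr_g(w)$ have the same $V_\mu$-isotypic component, and its multiplicity does not depend on $g$.
\end{theorem}

This multiplicity is therefore the stable one, for which there are explicit formulas \cite{GG,NW}. For instance, in genus $10$ we obtain the multiplicity of every non-trivial $V_\mu$ with $\ell(\mu)\leq4$ and $|\mu|\geq w-8$, for all $w$. The range $g\geq3w$ stops at $w=3$.

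Lastly, the handle is not an artifact of the proof.

\begin{theorem}[Theorem \ref{genus_two}]\label{intro_two}
For odd $w$, the image of the $w$-th Johnson homomorphism of genus two spans a subspace of $\rr_2(w)$ of codimension at least
\[
\frac{2^{w+2}}{(w+1)(w+2)}-O(2^{w/2}).
\]
For $w=7$ the codimension is at least $4$.
\end{theorem}

The proof of Theorem \ref{intro_main} is modeled on a standard fact in algebraic $K$-theory \cite{Bas}. The group $\mathrm{GL}_n$ of a ring normalizes the elementary subgroup of $\mathrm{GL}_{n+1}$, because it normalizes the last row and the last column. For surfaces, the last column is replaced by the mapping classes that slide one foot of the new handle around the old surface. An element of $\mathrm{R}_g$ is compatible with the motion of a point, so it should normalize these slides. We make this precise in the graded setting, using the Bernoulli series that describes the degeneration of an elliptic curve \cite{CEE,Enr}. No graph cohomology is used.

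We do not know whether the $\Sp$-invariant summand in Theorem \ref{intro_Lie} is needed, and Theorem \ref{intro_mult} says nothing about the trivial representation. We return to this in the closing remarks.

\subsection{Organization of the paper}

In Chapter 2, we recall the description of symplectic derivations by trees, and define $\rr_g$ by an equation involving point pushing.

In Chapter 3, we check that $\rr_g$ is the graded Lie algebra of $\mathrm{R}_g$.

In Chapter 4, we construct graded handle slides and prove Theorems \ref{intro_main} and \ref{intro_Lie}.

In Chapter 5, we work in a fixed genus and prove Theorems \ref{intro_mult} and \ref{intro_two}. Two auxiliary computations are collected in the Appendix.

\subsection*{Conventions}
\begin{itemize}
\item The ground field $\K$ has characteristic zero.
\item The space $H_g$ has the symplectic basis $x_i,y_i$ for $1\leq i\leq g$, with $\pair{x_i}{y_j}=\delta_{ij}$. We write $H_g\subset H_G$ for $g\leq G$.
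\item The free Lie algebra $L_g$ on $H_g$ is graded by word length. A hat denotes degree completion, and maps between completions are continuous.
\item A derivation of $L_g$ is extended to a free Lie algebra on more generators by sending the new generators to zero.
\item We often use that the centralizer of a generator $z$ in a free Lie algebra, completed or not, is $\K z$.
\end{itemize}

\section{Symplectic derivations}

In this chapter we introduce three graded Lie algebras $\m_g\subset\rr_g\subset\h_g$. The middle one is defined by an explicit equation, and its relation to operads is postponed to Chapter 3.

\subsection{Trees}

\begin{definition}
For $w\geq0$, let $\h_g(w)$ be the space of derivations of $L_g$ of degree $w$ that annihilate $\omega_g$, and set $\h_g\defeq\bigoplus_{w\geq0}\h_g(w)$.
\end{definition}

Let $\mathcal{T}(L_g)$ be the quotient of $L_g\otimes L_g$ by the relations
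\[
(p,q)=(q,p),\qquad ([p,q],r)=(p,[q,r]),
\]
where $(p,q)$ is the class of $p\otimes q$. Derivations of $L_g$ act on $\mathcal{T}(L_g)$. If $p$ and $q$ are Lie monomials in vectors of $H_g$, we call $f=(p,q)$ a \textit{tree}, and we call the occurrences of these vectors its \textit{leaves}. For each leaf $e$, the relations let us move $e$ to the first slot and write $f=(e,f_e)$. Here $f_e$ is, up to sign, a Lie monomial in the remaining leaves. Define a derivation $X_f$ by
\begin{equation}\label{ham}
X_f(k)\defeq\sum_{e}\pair{e}{k}\,f_e,\qquad k\in H_g,
\end{equation}
where the sum runs over the leaves of $f$.

\begin{proposition}[\cite{Kon,Lev}]
The map $f\mapsto X_f$ is an isomorphism from the part of $\mathcal{T}(L_g)$ with $w+2$ leaves onto $\h_g(w)$. For all $\delta\in\h_g$,
\begin{equation}\label{ham_bracket}
[\delta,X_f]=X_{\delta f}.
\end{equation}
\end{proposition}

In particular, $\h_g(0)=\spp_{2g}\cong\mathrm{Sym}^2H_g$ and $\h_g(1)\cong\bigwedge^3H_g$.

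\begin{definition}
Let $\m_g\subset\h_g$ be the Lie subalgebra generated by $\h_g(0)$ and $\h_g(1)$. We set
\[
\mathrm{M}_g\defeq\Sp_{2g}\ltimes\exp\Bigl(\prod_{w\geq1}\m_g(w)\Bigr)\subset\Aut(\widehat{L}_g).
\]
\end{definition}

Let $\Gamma_{g,1}$ be the mapping class group of a genus $g$ surface with one boundary component, and let $\pi$ be the fundamental group of this surface. Denote by $J_w\subset\Gamma_{g,1}$ the subgroup acting trivially on the quotient of $\pi$ by the $(w+1)$-st term of its lower central series. The \textit{Johnson homomorphism} $\tau_w:J_w\to\h_g(w)$ sends $\varphi$ to the derivation $[\gamma]\mapsto[\varphi(\gamma)\gamma^{-1}]$.

\begin{theorem}[\cite{Hai97}, see also \cite{Hai20}]\label{hain}
For $g\geq3$ and $w\geq1$, the $\K$-span of $\tau_w(J_w)$ is $\m_g(w)$.
\end{theorem}

\subsection{Point pushing}

Let $L_g^z$ be the free Lie algebra on $H_g\oplus\K z$, where $z$ has degree $2$. The letter $z$ stands for a small loop around an additional puncture.

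\begin{definition}
The \textit{point pushing representation} is the Lie algebra map $P:L_g\to\Der(L_g^z)$, $\ell\mapsto P_\ell$, determined by
\[
P_h(k)=\pair{h}{k}z,\qquad P_h(z)=[z,h]\qquad\text{for }h,k\in H_g.
\]
The \textit{defect} of a derivation $\delta$ of $L_g$ is the linear map
\[
o(\delta):H_g\longrightarrow\Der(L_g^z),\qquad h\longmapsto P_{\delta h}-[\delta,P_h].
\]
We define $\rr_g\defeq\{\delta\in\h_g\mid o(\delta)=0\}$.
\end{definition}

Evaluating on the generators of $L_g^z$, we see that $o(\delta)=0$ amounts to the equations
\begin{align}
P_{\delta h}(k)+P_h(\delta k)&=0,\label{P1}\\
P_{\delta h}(z)-[z,\delta h]&=0,\label{P2}
\end{align}
for all $h,k\in H_g$. The map $o$ is $\Sp_{2g}$-equivariant.

\begin{lemma}\label{defect_stable}
The subspace $\rr_g$ is a graded Lie subalgebra of $\h_g$. If $\delta$ is a derivation of $L_g$ and $G\geq g$, then the left-hand sides of \eqref{P1} and \eqref{P2}, computed in genus $G$, vanish as soon as one of their arguments is orthogonal to $H_g$. In particular, $\rr_G\cap\h_g=\rr_g$.
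\end{lemma}
\begin{proof}
The equations are homogeneous. If $o(\delta)=0$, then $[\delta,P_\ell]=P_{\delta\ell}$ for all $\ell\in L_g$, by induction on the length of $\ell$. Hence, for $\delta,\delta'\in\rr_g$,
\[
[[\delta,\delta'],P_h]=[\delta,P_{\delta'h}]-[\delta',P_{\delta h}]=P_{[\delta,\delta']h}.
\]
If $h$ is orthogonal to $H_g$, then $\delta h=0$ and $P_h$ annihilates $L_g$, so both expressions vanish. If $k$ is orthogonal to $H_g$, then $\delta k=0$, and $P_\ell(k)=0$ for all $\ell\in L_g$.
\end{proof}

\begin{lemma}\label{easy_trees}
Let $f$ be a tree that has at most three leaves, or whose leaves are pairwise orthogonal. Then $X_f\in\rr_g$. In particular, $\m_g\subset\rr_g$.
\end{lemma}
\begin{proof}
For a Lie monomial $\ell\in L_g$, define a derivation $Q_\ell$ of $L_g^z$ by
\[
Q_\ell(z)=[z,\ell],\qquad Q_\ell(k)=\sum_e\pair{e}{k}\,(z,\ell)_e,
\]
where $e$ runs over the letters of $\ell$, viewed as leaves of the tree $(z,\ell)$. This extends linearly to all $\ell\in L_g$, and $Q_h=P_h$.

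Suppose that $\ell$ is a single letter, or that $h$ is orthogonal to all the letters of $\ell$. We claim that $[Q_h,Q_\ell]=Q_{[h,\ell]}$. Both $Q_h(\ell)$ and $Q_\ell(h)$ are multiples of $z$, so
\[
[Q_h,Q_\ell](z)=[[z,h],\ell]-[[z,\ell],h]=[z,[h,\ell]].
\]
On $(z,\ell)_e$, the derivation $Q_h$ only replaces $z$ by $[z,h]$. Therefore
\[
[Q_h,Q_\ell](k)=\sum_e\pair{e}{k}\,([z,h],\ell)_e+\pair{h}{k}[\ell,z].
\]
This equals $Q_{[h,\ell]}(k)$, because $([z,h],\ell)=(z,[h,\ell])=(h,[\ell,z])$. The claim follows. By induction, $P_\ell=Q_\ell$ whenever $\ell$ has at most two letters or has pairwise orthogonal letters.

Let $\delta=X_f$. The previous statement applies to each $f_e$, so $P_{\delta h}=Q_{\delta h}$, and \eqref{P2} holds. For distinct leaves $e,e'$, let $f_{e,e'}$ be the monomial $f_{e'}$ with the leaf $e$ replaced by $z$. Then
\[
P_{\delta h}(k)=\sum_{e\neq e'}\pair{e}{h}\pair{e'}{k}f_{e,e'},\qquad
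P_h(\delta k)=\sum_{e\neq e'}\pair{h}{e}\pair{e'}{k}f_{e,e'},
\]
and \eqref{P1} follows from the skew-symmetry of the form.
\end{proof}

\section{Operad modules}

The purpose of this chapter is to translate Gonzalez' definition into the language of Chapter 2. Similar descriptions in terms of a small number of strands appear in \cite{Enr} in genus one, and in \cite{Fel} for graph cohomology. We give the details for the version we need.

\subsection{Framed chord diagrams}

We follow \cite{Gon}, with the normalization of the framing generators given in \cite{Tan25}.

\begin{definition}
Let $\tf_{g,n}$ be the complete graded Lie algebra generated by elements $h_i$ of degree $1$, linear in $h\in H_g$, and elements $t_{ij}=t_{ji}$ of degree $2$, for $1\leq i,j\leq n$. For $\ell\in\widehat{L}_g$, write $\ell^i$ for its image under $h\mapsto h_i$. The relations say that each $t_{ii}$ is central and that, for distinct indices $i,j,r,s$,
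\begin{gather*}
[h_i,k_j]=\pair{h}{k}t_{ij},\qquad [h_i+h_j,t_{ij}]=0,\qquad [h_r,t_{ij}]=0,\\
[t_{ij},t_{rs}]=0,\qquad [t_{ij},t_{ir}+t_{jr}]=0,\qquad
\omega_g^i+\sum_{j\neq i}t_{ij}=(g-1)t_{ii}.
\end{gather*}
\end{definition}

These Lie algebras form a right module over the operad of framed Drinfeld-Kohno Lie algebras. The module structure is generated by the permutations of strands, by the elements $t_{ij}$, and by two kinds of maps:
\begin{itemize}
\item \textit{Deleting} the strand $i$ sends every generator involving $i$ to zero.
\item \textit{Doubling} the strand $i$ into $i,i'$ is given by
\[
h_i\mapsto h_i+h_{i'},\qquad t_{ij}\mapsto t_{ij}+t_{i'j}\ \ (j\neq i),\qquad t_{ii}\mapsto t_{ii}+t_{i'i'}+2t_{ii'}.
\]
\end{itemize}
Both fix the generators that do not involve $i$. We will use the following description of the fibers.

\begin{proposition}[{\cite[\S4.2 and Appendix A.1]{NB}}]\label{fiber}
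Let $n\geq2$, and choose two strands $i\neq j_0$. The kernel of the deletion of the strand $i$ in $\tf_{g,n}$ is the direct product of $\K t_{ii}$ and the completed free Lie algebra on $\{h_i\mid h\in H_g\}\cong H_g$ and the $t_{ij}$ with $j\neq i,j_0$.
\end{proposition}

The category $\mathbf{PaCD}^f_g(n)$ has the parenthesized permutations of $n$ letters as objects, and each of its morphism spaces is the completed enveloping algebra of $\tf_{g,n}$. These categories form a module over the analogous genus zero operad $\mathbf{PaCD}^f$. The group $\GRT_g$ consists of the automorphisms of the pair $(\mathbf{PaCD}^f,\mathbf{PaCD}^f_g)$ that are the identity on objects and respect the coproducts.

\begin{definition}
Let $\mathrm{R}_g\subset\GRT_g$ be the subgroup acting trivially on $\mathbf{PaCD}^f$.
\end{definition}

An element of $\mathrm{R}_g$ fixes the morphisms obtained by inserting a morphism of $\mathbf{PaCD}^f$ into the identity in arity one. These include the morphisms labeled by $1$ between any two objects. Hence an element of $\mathrm{R}_g$ is the same as a family of automorphisms of the $\tf_{g,n}$ that fix all $t_{ij}$ and commute with permutations, deletions and doublings.

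\subsection{The action on the free Lie algebra}

By Proposition \ref{fiber}, the kernel of the deletion of the first strand in $\tf_{g,2}$, modulo $t_{11}$, is $\widehat{L}_g$. The group $\mathrm{R}_g$ acts on it and fixes $\omega_g$, which is the class of $-t_{12}$. This is the action used in \cite{NB} to define the map to the Kashiwara-Vergne group of a surface with one boundary component.

\begin{proposition}\label{R_is_r}
The action of $\mathrm{R}_g$ on $\widehat{L}_g$ is faithful, and its image is
\[
\Sp_{2g}\ltimes\exp\Bigl(\prod_{w\geq1}\rr_g(w)\Bigr).
\]
\end{proposition}
\begin{proof}
The group $\Sp_{2g}$ lies in $\mathrm{R}_g$. Elements of $\mathrm{R}_g$ preserve the degree filtration and the kernels of the deletions. Hence the associated graded of such an element has the form $h_i\mapsto(sh)_i$, and $s$ is symplectic because $\omega_g$ is fixed. Removing this factor and taking logarithms, we are reduced to the following claim. Consider the families $D=(D_n)$ of derivations of degree $w\geq1$ that annihilate all $t_{ij}$ and commute with permutations, deletions and doublings. Then the action on $L_g$ maps these families bijectively to $\rr_g(w)$.

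Let $D$ be such a family. Proposition \ref{fiber} gives $D_2(h_1)=(\delta h)^1+\chi(h)t_{11}$ for some $\delta\in\h_g(w)$ and some linear form $\chi$. By doubling or deleting the second strand, and then permuting, we obtain
\begin{equation}\label{D_formula}
D_n(h_i)=(\delta h)^i+\chi(h)t_{ii}\qquad\text{for all $n$ and $i$.}
\end{equation}
Write $\ell^{12}$ for the image of $\ell\in L_g$ under $h\mapsto h_1+h_2$. Compatibility with doubling the first strand says that
\begin{equation}\label{cabling}
(\delta h)^1+(\delta h)^2-(\delta h)^{12}=2\chi(h)t_{12}
\end{equation}
in $\tf_{g,3}$. Thus $\delta$ determines $\chi$, and hence $D$.

By Proposition \ref{fiber}, the assignment $k\mapsto k_2$, $z\mapsto t_{12}$ embeds $L_g^z$ in $\tf_{g,3}$. On its image, $\ad(\ell^1)$ restricts to $P_\ell$. Applying $D_3$ to the relations $[h_1,k_2]=\pair{h}{k}t_{12}$ and $[h_1+h_2,t_{12}]=0$ therefore yields \eqref{P1} and \eqref{P2}. So $\delta\in\rr_g(w)$.

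Conversely, let $\delta\in\rr_g(w)$. Consider the semidirect product $\mathfrak{b}=L_g^z\rtimes_PL_g$. Write $h_1$ for the generators of the acting factor, and $h_2,t_{12}$ for the generators $h,z$ of $L_g^z$. In $\mathfrak{b}$, the left-hand side of \eqref{cabling} lies in $L_g^z$. It commutes with $t_{12}$, because $(\delta h)^1+(\delta h)^2$ does so by \eqref{P2}, and every $h_1+h_2$ does so by the definition of $P$. Hence it is a multiple of $t_{12}$, and \eqref{cabling} defines $\chi$.

Now define $D_n$ by \eqref{D_formula} and $D_n(t_{ij})=0$. For any two strands $i\neq j$ there is a Lie algebra map $\mathfrak{b}\to\tf_{g,n}$ replacing the indices $1,2$ by $i,j$. Hence \eqref{P1} and \eqref{P2} show that $D_n$ respects the first two defining relations. It respects the last one because $\delta\omega_g=0$, and the other relations are immediate. The family $D$ commutes with doublings by \eqref{cabling}, and it visibly commutes with permutations and deletions.
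\end{proof}

\section{Adding a handle}

In this chapter we fix $g\geq2$ and prove the main results. We abbreviate
\[
a\defeq x_{g+1},\qquad b\defeq y_{g+1},\qquad u\defeq\ad_b.
\]
The letters $h,k,p$ denote vectors of $H_g$. Notice that $(u\ell,\ell')=-(\ell,u\ell')$ in $\mathcal{T}(L_{g+1})$.

\subsection{Handle slides}

Write $s/(e^s-1)=\sum_{n\geq0}\beta_ns^n$. Then $\beta_0=1$ and $\beta_1=-\frac12$, and for $n\geq2$ the number $\beta_n$ is non-zero exactly when $n$ is even. Following \cite{CEE,Enr}, consider
\[
\zeta\defeq\frac{u}{e^u-1}\,a\in\widehat{L}_{g+1}.
\]
The space $H_g$ and the elements $\zeta,b$ freely generate $\widehat{L}_{g+1}$, and
\[
[a,b]=\zeta-e^u\zeta.
\]
We think of $\zeta$ and $-e^u\zeta$ as the loops around the two feet of the handle.

For a derivation $D$ of $\widehat{L}_{g+1}$, the formula for the derivative of the exponential reads
\[
\lambda(D)\defeq e^{-b}D(e^b)=\frac{1-e^{-u}}{u}\,D(b).
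\]
Since $e^u\zeta=e^b\zeta e^{-b}$, it follows that
\begin{equation}\label{two_feet}
D[a,b]=(1-e^u)D(\zeta)-e^u[\lambda(D),\zeta].
\end{equation}

\begin{definition}
The \textit{handle slide} along $h\in H_g$ is
\[
\Theta_h\defeq X_{(\zeta,h)}=\sum_{n\geq0}\beta_nX_{(u^na,h)}\in\widehat{\h}_{g+1}.
\]
Its $n$-th term has degree $n$. We extend $h\mapsto\Theta_h$ to a Lie algebra map $L_g\to\widehat{\h}_{g+1}$, $\ell\mapsto\Theta_\ell$.
\end{definition}

\begin{lemma}\label{slide_is_push}
We have $\Theta_h(k)=\pair{h}{k}\zeta$ and $\Theta_h(\zeta)=[\zeta,h]$. Consequently, the Lie algebra map $\iota:L_g^z\to\widehat{L}_{g+1}$ that is the identity on $H_g$ and sends $z$ to $\zeta$ satisfies $\Theta_\ell\circ\iota=\iota\circ P_\ell$ for all $\ell\in L_g$.
\end{lemma}
\begin{proof}
The first formula follows from \eqref{ham}. It implies
\[
\Theta_h(\omega_g)=\Bigl[\zeta,\sum_{i=1}^g\pair{h}{x_i}y_i-\pair{h}{y_i}x_i\Bigr]=-[\zeta,h].
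\]
As $\Theta_h$ annihilates $\omega_g+[a,b]$, we get $\Theta_h[a,b]=[\zeta,h]$. Next, $(u^na,h)=(a,(-u)^nh)$, so \eqref{ham} gives
\[
\Theta_h(b)=\frac{u}{1-e^{-u}}\,h,\qquad\text{that is,}\qquad\lambda(\Theta_h)=h.
\]
Equation \eqref{two_feet} now becomes $(1-e^u)(\Theta_h(\zeta)-[\zeta,h])=0$. Hence $\Theta_h(\zeta)-[\zeta,h]$ is a multiple of $b$. Every one of its terms contains the letter $h$, so it vanishes.
\end{proof}

The next proposition expresses the fact that handle slides are mapping classes. It is proved by a computation with trees in Appendix \ref{app_slides}.

\begin{proposition}\label{slides_in_m}
For every $\ell\in L_g$, all the homogeneous components of $\Theta_\ell$ lie in $\m_{g+1}$.
\end{proposition}

We can now show that $\rr_g$ normalizes the handle slides.

\begin{proposition}\label{key}
Let $\delta\in\rr_g(w)$, with $w\geq2$. Then $[\delta,\Theta_h]=\Theta_{\delta h}$ for all $h\in H_g$.
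\end{proposition}
\begin{proof}
Set $D\defeq\Theta_{\delta h}-[\delta,\Theta_h]$. The derivation $\delta$ annihilates $a$ and $b$, hence also $\zeta$, so it commutes with $\iota$. By Lemma \ref{slide_is_push},
\[
D\circ\iota=\iota\circ o(\delta)(h)=0.
\]
Thus $D$ annihilates $H_g$ and $\zeta$. It also annihilates $\omega_{g+1}$, and therefore $[a,b]$. Equation \eqref{two_feet} shows that $\lambda(D)$ commutes with $\zeta$, so that $\lambda(D)\in\K\zeta$.

Consider the auxiliary grading in which $H_g$, $a$ and $b$ have degrees $1$, $2$ and $0$, respectively. Then $\zeta$ has degree $2$, each $\Theta_k$ with $k\in H_g$ has degree $1$, and $\delta$ has degree $w$. Hence $\lambda(D)$ has degree $w+1\geq3$, and must vanish. It follows that $D(b)=0$. Since $H_g$, $\zeta$ and $b$ are generators, $D=0$.
\end{proof}

\subsection{\texorpdfstring{$\mathbf{GRT}$}{GRT} and the mapping class group}

\begin{theorem}\label{main_Lie}
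Let $g\geq2$ and $\delta\in\h_g$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\delta\in\rr_g$;
\item[(b)] $[\delta,\m_{g+1}]\subset\m_{g+1}$;
\item[(c)] $\delta$ is the sum of an element of $\m_{g+1}$ and an $\Sp_{2g+2}$-invariant element of $\h_{g+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\delta$ is homogeneous, of degree $w$. If $w\leq1$, then $\delta\in\m_g$ and all three statements hold. So let $w\geq2$.

(a)$\Rightarrow$(b). Consider the Lie subalgebra
\[
\mathfrak{s}\defeq\{\xi\in\m_{g+1}\mid[\delta,\xi]\in\m_{g+1}\}.
\]
It contains the copy of $\mathfrak{sl}_2$ acting on $a$ and $b$, which commutes with $\delta$. By Propositions \ref{key} and \ref{slides_in_m}, all the homogeneous components of $[\delta,\Theta_h]$ lie in $\m_{g+1}$. Taking the components of degrees $w$ and $w+1$, we find that
\[
X_{(a,h)}\in\mathfrak{s}\qquad\text{and}\qquad X_{([b,a],h)}\in\mathfrak{s}\qquad\text{for all }h\in H_g.
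\]
Acting by $\mathfrak{sl}_2$ gives $X_{(b,h)}\in\mathfrak{s}$. By \eqref{ham_bracket},
\[
[X_{(a,h)},X_{(b,k)}]=X_{(h,k)}+\pair{h}{k}X_{(a,b)},
\]
so also $X_{(h,k)}\in\mathfrak{s}$. Therefore $\mathfrak{s}$ contains all of $\spp_{2g+2}$.

It follows that $\mathfrak{s}\cap\h_{g+1}(1)$ is a submodule of $\bigwedge^3H_{g+1}$ containing $a\wedge b\wedge x_1$. As $g+1\geq3$, this module is the sum of two non-isomorphic irreducible modules: the kernel of the contraction $\bigwedge^3H_{g+1}\to H_{g+1}$, and $\omega_{g+1}\wedge H_{g+1}$. The element $a\wedge b\wedge x_1$ lies in neither. Hence $\mathfrak{s}$ contains $\h_{g+1}(1)$, and $\mathfrak{s}=\m_{g+1}$.

(b)$\Rightarrow$(c). The class of $\delta$ in $\h_{g+1}(w)/\m_{g+1}(w)$ is annihilated by $\spp_{2g+2}$. By complete reducibility, it has an invariant representative.

(c)$\Rightarrow$(a). Write $\delta=\xi+\delta_0$, with $\xi\in\m_{g+1}$ and $\delta_0$ invariant. We compute defects in genus $g+1$. Lemma \ref{easy_trees} gives $o(\delta)=o(\delta_0)$, so the map
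\[
o(\delta):H_{g+1}\longrightarrow\Der(L_{g+1}^z)
\]
is $\Sp_{2g+2}$-equivariant. It vanishes on $a$ by Lemma \ref{defect_stable}. Since $H_{g+1}$ is irreducible, $o(\delta)=0$, and $\delta\in\rr_{g+1}\cap\h_g=\rr_g$.
\end{proof}

\begin{theorem}\label{main_group}
Let $g\geq2$. The action on $\widehat{L}_g$ identifies $\mathrm{R}_g$ with the group of automorphisms that fix $\omega_g$ and whose extension by the identity on $a,b$ normalizes $\mathrm{M}_{g+1}$.
\end{theorem}
\begin{proof}
An automorphism fixing $\omega_g$ can be written uniquely as $s\circ\exp(\delta)$, where $s\in\Sp_{2g}$ and $\delta=\sum_{w\geq1}\delta_w$ with $\delta_w\in\h_g(w)$. The extension of $s$ belongs to $\mathrm{M}_{g+1}$. The group $\mathrm{M}_{g+1}$ is connected, so $\exp(\delta)$ normalizes it if and only if $\exp(\ad_\delta)$ preserves $\widehat{\m}_{g+1}$. Taking logarithms, this holds if and only if $\ad_\delta$ preserves $\widehat{\m}_{g+1}$. Since $\m_{g+1}$ is graded, this means that every $\delta_w$ normalizes $\m_{g+1}$. We conclude by Theorem \ref{main_Lie} and Proposition \ref{R_is_r}.
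\end{proof}

\begin{corollary}\label{main_cor}
Let $g\geq2$ and $G>g$.
\begin{enumerate}
\item The spaces
\[
\h_g\cap\m_{g+1}\subset\h_g\cap\m_G\subset\rr_g
\]
have the same non-trivial $\Sp_{2g}$-isotypic components. They coincide in odd degrees.
\item We have $[\rr_g,\rr_g]\subset\m_{2g}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The inclusions follow from Lemmas \ref{defect_stable} and \ref{easy_trees}. The sum of the non-trivial isotypic components of $\rr_g$ is $[\spp_{2g},\rr_g]$, which lies in $\m_{g+1}$ by Theorem \ref{main_Lie}. There are no invariants in odd degrees, since $-1\in\Sp_{2g}$ acts on $\h_g(w)$ by $(-1)^w$.

For the second part, let $\delta,\delta'\in\rr_g\subset\rr_{2g-1}$. Let $s\in\Sp_{4g}$ exchange the first $g$ handles with the last $g$ handles. Theorem \ref{main_Lie}, in genus $2g-1$, shows that $\delta'-s\delta's^{-1}\in\m_{2g}$ and that $\delta$ normalizes $\m_{2g}$. The derivations $\delta$ and $s\delta's^{-1}$ involve disjoint sets of generators, so they commute. Hence
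\[
[\delta,\delta']=[\delta,\delta'-s\delta's^{-1}]\in\m_{2g}.\qedhere
\]
\end{proof}

\begin{remark}
Since $\rr_1\subset\rr_2$, every element of $\rr_1$ normalizes $\m_3$, and the non-trivial $\mathfrak{sl}_2$-isotypic components of $\rr_1$ lie in $\m_3$.
\end{remark}

\section{The Johnson image in a fixed genus}

We now compare $\rr_g$ with the Johnson image of the same genus. We first give a range of highest weights in which they agree, and then show that they differ in genus two.

\subsection{Multiplicities}

Highest weights are taken with respect to the flag determined by $x_1,\dots,x_g$. For a finite-dimensional $\Sp_{2g}$-module $X$, let $U_\mu(X)$ be its space of highest weight vectors of weight $\mu$. The functor $U_\mu$ is exact, and $\dim U_\mu(X)$ is the multiplicity of $V_\mu$ in $X$. The following lemma is proved in Appendix \ref{app_weights}.

\begin{lemma}\label{hw_stable}
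Suppose that $g>\ell(\mu)+j$ and $n\leq|\mu|+2j$. Then the orthogonal projection $H_g\to H_{g-1}$ induces a bijection $U_\mu(H_g^{\otimes n})\to U_\mu(H_{g-1}^{\otimes n})$.
\end{lemma}

\begin{theorem}\label{same_genus}
Let $\mu$ be a non-empty partition of $w+2-2j$, with $j\geq0$. If $g\geq3$ and $g>\ell(\mu)+j$, then
\[
U_\mu(\m_g(w))=U_\mu(\rr_g(w)).
\]
The dimension of this space is the same for all such $g$.
\end{theorem}
\begin{proof}
We use the symplectic form to identify $H_g^*$ with $H_g$. Extending a multilinear map by zero then corresponds to the inclusion of tensors, and restricting a linear form corresponds to the orthogonal projection.

We first present $\rr_g(w)$ as the kernel of an equivariant map
\[
\Phi_g:H_g^{\otimes(w+2)}\longrightarrow\bigoplus_\alpha H_g^{\otimes n_\alpha},\qquad n_\alpha\leq w+2,
\]
where the finite list of the $n_\alpha$ does not depend on $g$. Let $\Pi$ be the Dynkin projector onto Lie elements in the last $w+1$ factors. For a tensor $v$, we may view $\delta=\Pi v$ as a derivation of degree $w$. The components of $\Phi_g(v)$ are $v-\Pi v$, the element $\delta\omega_g$, and the left-hand sides of \eqref{P1} and \eqref{P2}. We expand the last two into words and sort the words according to the positions of the letter $z$. Every word contains $z$. Hence the words in \eqref{P1} have at most $w$ other letters and depend on two arguments, and those in \eqref{P2} have at most $w+1$ other letters and depend on one argument. This gives $n_\alpha\leq w+2$.

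By Lemma \ref{defect_stable}, the map $\Phi_g$ restricts to $\Phi_{g-1}$. Its transpose is therefore compatible with the orthogonal projections, and the cokernel of the transpose is $\rr_g(w)^*$. Lemma \ref{hw_stable} and the exactness of $U_\mu$ show that restriction is a bijection
\begin{equation}\label{restriction}
U_\mu(\rr_g(w)^*)\longrightarrow U_\mu(\rr_{g-1}(w)^*).
\end{equation}
Symplectic modules are self-dual, so the multiplicity of $V_\mu$ in $\rr_g(w)$ is constant in the stated range.

Now let $\varphi\in U_\mu(\rr_g(w)^*)$ vanish on $\m_g(w)$. Its restriction to $\rr_{g-1}(w)$ is determined by its values on vectors of weight $-\mu$. As $\mu\neq0$, these vectors lie in non-trivial isotypic components, and so they belong to $\m_g(w)$ by Corollary \ref{main_cor}. Thus the restriction of $\varphi$ is zero, and $\varphi=0$ by \eqref{restriction}. We conclude that $V_\mu$ does not occur in $\rr_g(w)/\m_g(w)$.
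\end{proof}

\subsection{The case of genus two}

Let $\mathfrak{f}$ be the free Lie algebra on $x_1,x_2$, and let $l_n$ be the dimension of its degree $n$ part $\mathfrak{f}_n$. Denote by $\mathfrak{a}(w)\subset\h_2(w)$ the span of the derivations $X_f$ for which all the leaves of $f$ belong to $\{x_1,x_2\}$. Denote by $\mathfrak{j}(w)\subset\h_2(w)$ the span of $\tau_w(J_w)$.

Extending mapping classes by the identity to genus three, and using Theorem \ref{hain}, we see that $\mathfrak{j}(w)\subset\h_2\cap\m_3\subset\rr_2$.

\begin{theorem}\label{genus_two}
For every $w\geq1$, the space $\mathfrak{a}(w)$ is contained in $\rr_2(w)$ and has dimension $2l_{w+1}-l_{w+2}$. If $w$ is odd, then $\mathfrak{a}(w)\cap\mathfrak{j}(w)=0$.
\end{theorem}
\begin{proof}
The inclusion follows from Lemma \ref{easy_trees}. The space $\mathfrak{a}(w)$ consists of the derivations with $\delta x_i=0$ and $\delta y_i\in\mathfrak{f}_{w+1}$ such that $[x_1,\delta y_1]+[x_2,\delta y_2]=0$. It is thus the kernel of a surjection $\mathfrak{f}_{w+1}^{\oplus2}\to\mathfrak{f}_{w+2}$, which gives its dimension.

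Let $q:L_2\to\mathfrak{f}$ be the quotient map sending $y_1,y_2$ to zero. The linear map
\[
\delta\longmapsto(q(\delta y_1),q(\delta y_2))
\]
is injective on $\mathfrak{a}(w)$. We show that it vanishes on $\mathfrak{j}(w)$ for odd $w$.

The hyperelliptic involution is central in the mapping class group of the closed surface $\Sigma_2$, and it acts by $-1$ on homology (see \cite{FM}). Choose a lift $\sigma\in\Gamma_{2,1}$. For $\varphi\in J_w$, the commutator $c=\sigma\varphi\sigma^{-1}\varphi^{-1}$ lies in $J_w$, and
\[
\tau_w(c)=((-1)^w-1)\,\tau_w(\varphi)=-2\tau_w(\varphi).
\]
The class $c$ becomes trivial on the closed surface, so it acts on $\pi_1(\Sigma_2)$ by an inner automorphism.

Let $\xi_i,\eta_i$ be standard generators of $\pi$ with homology classes $x_i,y_i$. The quotient map from $\pi$ to the free group on $\xi_1,\xi_2$ that kills $\eta_1,\eta_2$ factors through $\pi_1(\Sigma_2)$. It therefore kills $c(\eta_i)$, and hence $c(\eta_i)\eta_i^{-1}$. Passing to the associated graded Lie algebras, we get $q(\tau_w(c)(y_i))=0$, as required.
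\end{proof}

Witt's formula gives $l_n=2^n/n+O(2^{n/2})$, as well as $l_8=30$ and $l_9=56$. Theorem \ref{intro_two} follows.

\begin{remark}
The element of $\spp_4$ given by $x_i\mapsto x_i$, $y_i\mapsto-y_i$ acts on $\mathfrak{a}(w)$ by the scalar $w+2$. Hence $\mathfrak{a}(w)\subset\m_3$ by Corollary \ref{main_cor}. On the other hand, for odd $w$ no non-zero element of $\mathfrak{a}(w)$ even normalizes $\spp_4\oplus\bigoplus_n\mathfrak{j}(n)$. So Theorem \ref{intro_main} would be false for $g=2$ without the extra handle.
\end{remark}

\section*{Closing remarks}

Corollary \ref{main_cor} shows that the quotient
\[
\rr_g/(\h_g\cap\m_{2g})
\]
is an abelian Lie algebra, concentrated in even degrees, on which $\Sp_{2g}$ acts trivially. In the analogy of the Introduction, it plays the role of $K_1$. If it vanishes, then $\mathrm{R}_g$ is exactly the subgroup of $\mathrm{M}_{2g}$ that preserves $\widehat{L}_g$ and fixes the other generators. The stable computations of \cite{FNW} suggest that each of its classes dies after sufficiently many further stabilizations. We have not been able to decide whether the number of handles needed can be bounded independently of the degree.

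Our results concern the kernel $\mathrm{R}_g$. An element of $\GRT_g$ that acts non-trivially on $\mathbf{PaCD}^f$ has to be extended to the new handle by a non-trivial automorphism, such as the elliptic lift of \cite{Enr}, and we have not treated this case. Our methods also do not address the conjecture of \cite{AT} on the image of $\GRT$ in the genus zero Kashiwara-Vergne group.

\appendix

\section{Auxiliary results}

\subsection{On the components of a handle slide}\label{app_slides}

We keep the notation of Chapter 4, so that $g\geq2$. We identify a tree $f$ with the derivation $X_f$, and compute brackets by \eqref{ham_bracket}. The symbol $\equiv$ denotes congruence modulo $\m_{g+1}$. Congruences are preserved by the action of trees with two or three leaves.

\begin{lemma}\label{loop_lemma}
For every even $n\geq0$ and all $h,k\in H_g$, we have $(h,u^nk)\equiv0$.
\end{lemma}
\begin{proof}
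For even $n$, the tree $(h,u^nk)$ is symmetric in $h$ and $k$. It thus defines an $\spp_{2g}$-equivariant map from the irreducible module $\mathrm{Sym}^2H_g$ to $\h_{g+1}/\m_{g+1}$. It suffices to show that $(x_1,u^nx_1)\equiv0$, which is clear for $n=0$.

The derivation $X_{(y_1,uy_2)}$ sends $x_1$ to $-uy_2$ and annihilates $b$. The derivation $X_{(x_2,ux_1)}$ sends $y_2$ to $ux_1$ and annihilates $x_1$ and $b$. Both have degree one. Applying them in turn, we find
\[
(x_1,u^nx_1)\longmapsto2(y_2,u^{n+1}x_1)\longmapsto-2(x_1,u^{n+2}x_1)
\]
for even $n$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{slides_in_m}).]
Set $T_n(h)\defeq(u^na,h)$. As $\ell\mapsto\Theta_\ell$ is a Lie algebra map, it is enough to show that $\beta_nT_n(h)\equiv0$ for all $n$ and all $h\in H_g$. We argue by induction on $n$. The cases $n\leq1$ hold by the definition of $\m_{g+1}$, and $\beta_n=0$ for odd $n\geq3$. So let $n\geq2$ be even. By $\spp_{2g}$-equivariance, it suffices to treat one non-zero vector. We fix
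\[
p=x_1,\qquad h=y_1,\qquad k=x_2,
\]
so that $\pair{p}{h}=1$ and $\pair{p}{k}=\pair{h}{k}=0$, and we prove that $T_n(k)\equiv0$.

By Lemma \ref{slide_is_push},
\[
[\Theta_h,\Theta_k]=\Theta_h(\zeta,k)=([\zeta,h],k)=(\zeta,[h,k]).
\]
The degree $n$ component of the right-hand side is $\beta_{n-1}(u^{n-1}a,[h,k])$. It vanishes if $n\geq4$. If $n=2$, it lies in $\m_{g+1}$, because $X_{(p,[h,k])}$ sends $h$ to $[h,k]$ and hence sends $([b,a],h)$ to $([b,a],[h,k])$.

The degree $n$ component of the left-hand side is
\[
\sum_{i=0}^n\beta_i\beta_{n-i}\,[T_i(h),T_{n-i}(k)].
\]
By induction, the terms with $0<i<n$ lie in $\m_{g+1}$. Write $E_v\defeq X_{(a,v)}$ for $v\in H_g$. Since $\beta_n\neq0$, we obtain
\begin{equation}\label{cong}
E_h\,T_n(k)\equiv E_k\,T_n(h).
\end{equation}

Now let $F\defeq X_{(b,p)}\in\spp_{2g+2}$, so that
\[
F(a)=-p,\qquad F(b)=0,\qquad F(v)=\pair{p}{v}b\quad\text{for }v\in H_g.
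\]
We have $(u^na,b)=0$, because $ub=0$. Hence $F\,T_n(v)=-(u^np,v)\equiv0$ for all $v\in H_g$, by Lemma \ref{loop_lemma}. Applying $F$ to \eqref{cong} therefore gives
\[
[F,E_h]\,T_n(k)\equiv[F,E_k]\,T_n(h).
\]
By \eqref{ham_bracket},
\[
[F,E_h]=X_{(a,b)}-X_{(p,h)},\qquad[F,E_k]=-X_{(p,k)}.
\]
The derivation $X_{(a,b)}$ sends $a$ to $-a$ and $b$ to $b$, so it multiplies $T_n(k)$ by $n-1$. The derivations $X_{(p,h)}$ and $X_{(p,k)}$ annihilate $a$ and $b$, and they satisfy $X_{(p,h)}(k)=0$ and $X_{(p,k)}(h)=k$. The last congruence thus reads
\[
(n-1)\,T_n(k)\equiv-T_n(k),
\]
and we conclude that $T_n(k)\equiv0$.
\end{proof}

\subsection{On highest weight vectors}\label{app_weights}

\begin{proof}[Proof (of Lemma \ref{hw_stable}).]
Write $\ell=\ell(\mu)$. We use Weyl's construction \cite[\S17.3]{FH}. It says that $H_g^{\otimes n}$ is spanned by the tensors obtained by inserting copies of $\omega_g\in H_g^{\otimes2}$ into traceless tensors. It also says that the traceless tensors of rank $r$ contain only modules $V_\nu$ with $|\nu|=r$. So both spaces vanish unless $n=|\mu|+2i$ with $0\leq i\leq j$, which we now assume.

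Let $A$ be the span of $x_1,\dots,x_\ell$, and let $W\subset A^{\otimes|\mu|}$ be the space of $\mathrm{GL}(A)$-highest weight vectors of weight $\mu$. In every genus at least $\ell$, this is also the space of symplectic highest weight vectors of weight $\mu$ in rank $|\mu|$. By complete reducibility, $U_\mu(H_g^{\otimes n})$ consists of the sums
\[
\sum_SI_S^g(v_S),\qquad v_S\in W.
\]
Here $S$ runs over the sets of $i$ disjoint pairs of slots, and $I_S^g$ inserts $\omega_g$ into each pair of $S$. The same description holds in genus $g-1$. The projection sends $I_S^g(v_S)$ to $I_S^{g-1}(v_S)$, so it is surjective.

Suppose that $\sum_SI_S^{g-1}(v_S)=0$, and fix $S$. As $\ell+i\leq g-1$, we may consider the words in which the $r$-th pair of $S$ carries $x_{\ell+r}\otimes y_{\ell+r}$ for $1\leq r\leq i$, and all other slots carry letters of $A$. Only the term indexed by $S$ contains such words, and their coefficients are those of $v_S$. Hence $v_S=0$ for all $S$, and the projection is injective.
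\end{proof}

\end{document}
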